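# On the Limits of Pinning in Phase-Separating Polymer Blends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the arrest of spinodal decomposition in the Cahn-Hilliard equation with the Flory-Huggins-De Gennes free energy. For every quench depth and every composition in the coexistence region, we prove that a stationary pattern of wavelength below $(2-o(1))\,\xi\ln R$ has an extensive number of unstable perturbations of size at most $R$. Here $\xi$ is an explicit correlation length, and the constant 2 is optimal. No free energy barrier can therefore pin the domains at a size independent of the sample, and with probability one a smooth solution does not come to rest at such a size. A stable array of droplets, after a spinodal quench, requires droplets almost as large as the sample. Pinning is nevertheless possible: a periodic cube of side $L$ contains permanent lamellar traps of wavelength $(3+o(1))\,\xi\ln L$.

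## I. Introduction

In several off-critical polymer blends, domain growth is seen to come nearly to a halt when the interconnected pattern breaks into droplets, long before demixing is complete [1,2]. Hashimoto and coworkers ascribed this pinning to the enthalpy needed to remove a chain from a domain [1]. Kotnis and Muthukumar (KM) proposed instead an entropic barrier, contained in the square gradient term of the Flory-Huggins-De Gennes (FHDG) free energy, and found frozen droplets in simulations of the Cahn-Hilliard (CH) equation [3].

Brown and Chakrabarti saw no pinning in simulations with noise and constant mobility [4]. Castellano and Glotzer (CG) then traced the freezing to the numerical mesh: with half the mesh size, symmetric blends of compositions 0.5 and 0.4 kept coarsening without noise [5]. CG concluded that the continuum model does not pin at any composition. Their evidence covers five quenches over finite times, and Castellano and Corberi later found long intervals of arrested growth in a large-$n$ approximation to the same model [6].

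Rigorous results have not decided the matter. Weak solutions of the CH-FHDG equation were constructed only recently, by Conti, Giorgini and Ricchi, who list the long-time dynamics as an open problem [7]. The method of Kohn and Otto bounds coarsening rates only from above [8]. The classical theorems excluding stable states with many domains concern intervals, cylinders, and strictly convex vessels in the sharp interface limit [9–11]. Their conclusions do not carry over to the periodic box of the simulations, as we shall see.

The closest results concern the Allen-Cahn equation, which has wells of equal depth and no conservation law. Wang and Wei, and Chodosh and Mantoulidis, showed that stable layers of controlled geometry are logarithmically separated [12]. Liu *et al.* bounded the energy of a stable solution on $\mathbb R^3$ by $CR^3/\ln R$ in balls of radius $R$, with an unspecified constant (Ref. [13], Proposition 2.4). Entire solutions of finite Morse index are now known to have energy $O(R^{d-1})$ in every dimension $d$ [14]. These energy bounds assume stability in all of space, or outside a compact set, which does not follow from stability in a periodic box.

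In this paper we prove the absence of pinning at any fixed domain size, with no assumption on the morphology, the chemical potential or the symmetry of the blend. We also find the sharp relation between the wavelength of a pattern and the size of its instabilities. In three dimensions, the smallest wavelength $\ell_{\min}$ of a stable state in a box of side $L$ obeys

$$(2-o(1))\,\xi\ln L\;\le\;\ell_{\min}(L)\;\le\;(3+o(1))\,\xi\ln L. \tag{1.1}$$

Section II describes the model and its stationary states. The results are stated and derived in Sec. III, interpreted in Sec. IV, and summarized in Sec. V. Three technical arguments are given in the Appendix.

## II. Theoretical Model

We work in a periodic cube of side $L$ in $d\ge2$ dimensions, and write $\langle\cdot\rangle$ for the volume average. In units of $k_BT$, the FHDG free energy is [15]

$$F=\int\left[f(\phi)+\kappa(\phi)|\nabla\phi|^2\right]dx, \tag{2.1}$$

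$$f=\frac{\phi\ln\phi}{N_A}+\frac{(1-\phi)\ln(1-\phi)}{N_B}+\chi\phi(1-\phi),\qquad \kappa=\frac{\sigma_A^2}{36\phi}+\frac{\sigma_B^2}{36(1-\phi)}+\chi\lambda^2 .$$

The concentration evolves by

$$\partial_t\phi=\nabla\cdot\big(M(\phi)\nabla\mu\big),\qquad \mu=\delta F/\delta\phi. \tag{2.2}$$

The mobility may be any smooth positive function on $(0,1)$, including the choice $M\propto\phi(1-\phi)$ of KM and CG.

Note that $f''''>0$. For $\chi$ above its critical value, $f''$ has two simple zeros $\phi_s^-<\phi_s^+$, the spinodal points. They lie between the coexisting concentrations $\phi_-<\phi_+$. We subtract the common tangent from $f$, which leaves the dynamics unchanged, so that $f\ge0$ with equality only at $\phi_\pm$.

We fix the mean concentration $\phi_0=\theta_-\phi_-+\theta_+\phi_+$, with $\theta_\pm>0$ and $\theta_-+\theta_+=1$, and define

$$\xi_\pm=\sqrt{\frac{2\kappa(\phi_\pm)}{f''(\phi_\pm)}},\qquad \xi=\max_\pm\frac{\xi_\pm}{\theta_\pm},\qquad \ell=\frac{2(\phi_+-\phi_-)}{\langle|\nabla\phi|\rangle}. \tag{2.3}$$

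For well-formed domains, $2/\ell$ is the interfacial area per unit volume, and for lamellae $\ell$ is the period. We call $\ell$ the wavelength. The unit of length is fixed, and $C$ denotes positive constants depending only on $d$, $\phi_0$ and the parameters of the blend.

A *stationary state* is a smooth field with $0<\phi<1$, mean $\phi_0$ and constant $\mu$. Put $u=U(\phi)$, where $U'=\sqrt{2\kappa}$, and $V(u)=f(\phi)-\mu\phi$. The stationarity condition and the second variation of $F$ become

$$\nabla^2u=V'(u),\qquad Q(v)=\int\left[|\nabla v|^2+V''(u)v^2\right], \tag{2.4}$$

with $v=U'(\phi)\,\delta\phi$. A perturbation is *conserving* if $\int\delta\phi=0$. The state is *stable* if $Q\ge0$ on conserving perturbations, and *unstable* otherwise.

For a nonuniform stationary state, the maximum principle gives $f'(\max\phi)\le\mu\le f'(\min\phi)$. This forces $f'(\phi_s^+)\le\mu\le f'(\phi_s^-)$. Thus $V'$ has three zeros $a\le c\le b$, and $a\le u\le b$, so $\phi$ stays in a fixed compact part of $(0,1)$. The zeros are distinct, since otherwise $\nabla^2u$ would have one sign. The strong maximum principle gives $a<u<b$, and interior elliptic estimates give $|\nabla u|\le C$.

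The ratio of $f'-\mu$ to the monic cubic with the same zeros is a value of $f''''/6$. Hence, on $[a,b]$,

$$V'(u)=w(u)(u-a)(u-c)(u-b),\qquad C^{-1}\le w\le C,\qquad b-a\ge C^{-1}. \tag{2.5}$$

We also have

$$V(c)-V(a)\ge\frac{(c-a)^3}{C},\qquad V(c)-V(b)\ge\frac{(b-c)^3}{C},\qquad |V(a)-V(b)|\ge\frac{|\mu|}{C}. \tag{2.6}$$

The first two bounds follow by integrating Eq. (2.5). The third holds because $V(a)-V(b)$ vanishes at $\mu=0$ and has $\mu$-derivative $U^{-1}(b)-U^{-1}(a)$.

Linearized about a stationary state, Eq. (2.2) reads $\partial_t\delta\phi=-\mathcal K\mathcal H\,\delta\phi$, where $\mathcal K=-\nabla\cdot M\nabla$ and $\mathcal H$ is the Hessian of $F$. The growth rates are the min-max values of $-Q(v)/\int\delta\phi\,\mathcal K^{-1}\delta\phi$. Suppose that $n$ nonzero conserving perturbations lie in disjoint cubes of side at most $R$, and that each has $Q(v)\le-q\int v^2$ with $q>0$. On their span, the Poincaré inequality in each cube gives $\int\delta\phi\,\mathcal K^{-1}\delta\phi\le CR^2\int v^2$. There are then at least $n$ modes with

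$$\text{growth rate}\;\ge\;q/(CR^2). \tag{2.7}$$

## III. Analytical Results

Our test function is built from the translation modes $\nabla u$. For $0<\epsilon<1$ let

$$\psi=\sqrt{|\nabla u|^2+\epsilon^2},\qquad X=\frac{\nabla u}{\psi},\qquad \Pi=I-X\otimes X,\qquad S={\rm tr}(\mathsf H\Pi\mathsf H),$$

where $\mathsf H$ is the matrix of second derivatives of $u$. Thus $S=|\mathsf H|^2-|\nabla\psi|^2$. Differentiating Eq. (2.4) gives $\psi\nabla^2\psi=S+V''|\nabla u|^2$. For any Lipschitz function $\eta$ it follows that

$$Q(\eta\psi)=\int\left[\psi^2|\nabla\eta|^2-\eta^2S+\epsilon^2\eta^2V''\right]. \tag{3.1}$$

As $\epsilon\to0$ this yields the inequality of Sternberg and Zumbrun [11]. We keep $\epsilon$ finite, because $S$ then detects the interaction of flat interfaces as well as curvature.

Since $\psi\,\nabla\cdot X={\rm tr}(\Pi\mathsf H)$, the Schwarz inequality gives the first of the bounds

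$$\psi\,|\nabla\cdot X|\le\sqrt{dS},\qquad |V'(u)|\,|\nabla\cdot X|\le dS/\epsilon. \tag{3.2}$$

The second follows from the first, because $\Pi\ge\epsilon^2/\psi^2$ implies $|V'|=|{\rm tr}\,\mathsf H|\le\psi\sqrt{dS}/\epsilon$.

We also use Modica's function $P=V(u)-\frac12|\nabla u|^2$ [16]. Let $\nu=\nabla u/|\nabla u|$, $\Pi_0=I-\nu\otimes\nu$ and $S_0={\rm tr}(\mathsf H\Pi_0\mathsf H)$, with $S_0=0$ where $\nabla u=0$. Then $\nabla P=|\nabla u|\,[{\rm tr}(\Pi_0\mathsf H)\nu-\Pi_0\mathsf H\nu]$ and $S_0=|\Pi_0\mathsf H\Pi_0|^2+|\Pi_0\mathsf H\nu|^2$. Therefore

$$|\nabla P|^2\le(d-1)|\nabla u|^2S_0,\qquad S_0\le S. \tag{3.3}$$

We first consider patterns of arbitrary shape.

**Result 1.** *For each $\delta\in(0,1)$ there is an $R_0$ such that the following holds whenever $L\ge R\ge R_0$. A stationary state with*

$$\ell\le(2-\delta)\,\xi\ln R \tag{3.4}$$

*admits at least $(L/R)^d$ conserving perturbations, in disjoint cubes of side at most $R$, each with $Q(v)<-R^{-2}\int v^2$. It thus has at least $(L/R)^d$ modes growing at rates of at least $R^{-4}/C$.*

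Taking $R=L$ gives the lower bound in Eq. (1.1).

To prove Result 1, consider a sequence of stationary states and of numbers $\epsilon\to0$, and put $\Lambda=\ln(1/\epsilon)$. Suppose there are cutoffs $0\le\eta\le1$ with

$$|\nabla\eta|\le\epsilon,\qquad\langle1-\eta^2\rangle=o(1/\Lambda),\qquad Q(\eta v)\ge-\epsilon^2\!\int(\eta v)^2\ \text{ for all }v. \tag{3.5}$$

We claim that

$$\liminf\,\ell/\Lambda\ge2\xi. \tag{3.6}$$

We may assume $\ell\le2\xi\Lambda$. Write $[g]=\langle\eta^2g\rangle$ and $j=X\cdot\nabla u$. Since $0\le|\nabla u|-j\le\epsilon$, we have $[j]\ge1/(C\Lambda)$. Equations (3.1) and (3.5) give $[S]\le C\epsilon^2$. By Eqs. (3.2) and (3.3), and since $\psi\ge\epsilon$,

$$\big[(\psi+|V'|)\,|\nabla\cdot X|\big]\le C\epsilon,\qquad\big[|\nabla\cdot X|\big]\le C,\qquad\big[|\nabla P|\big]\le C\epsilon. \tag{3.7}$$

*An approximate conservation law.* Let $G=h(u)-\gamma(P)$, where $h$ and $\gamma$ are Lipschitz and piecewise smooth, with $|h(r)-\gamma(V(r))|\le\tau$ for $r=a,b,c$. Let $r$ be the zero nearest to $u$, and $\rho=|u-r|$. Equation (2.5) gives $\rho^2\le C|V'|$, and hence $|P-V(r)|\le C(|V'|+\psi)$. Thus

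$$|G|\le\tau+\rho\,{\rm Lip}\,h+C(|V'|+\psi)\,{\rm Lip}\,\gamma,\qquad \rho\le\epsilon^{1/2}+C\epsilon^{-1/2}|V'|.$$

Expanding $\langle\nabla\cdot(\eta^2GX)\rangle=0$ and using Eq. (3.7), we obtain

$$\big|[h'(u)j]\big|\le C\left(\tau+\epsilon^{1/2}\,{\rm Lip}\,h+\epsilon\,{\rm Lip}\,\gamma\right). \tag{3.8}$$

If the three zeros stay uniformly apart, then $\rho\le C|V'|$, and $\epsilon^{1/2}$ may be replaced by $\epsilon$.

*The chemical potential tends to zero.* Suppose instead that $|\mu|$ is bounded below along a subsequence. Take $h(u)=u$ and $\tau=\epsilon^{1/4}$. Let $\gamma$ be piecewise linear and constant beyond its extreme nodes, with $\gamma(V(r))=r$ for $r=a,b$. Include the node $r=c$ only if $c$ is farther than $\tau$ from both $a$ and $b$.

If $c$ is within $\tau$ of $a$, say, then $V(c)>V(a)>V(b)$, so $\gamma(V(c))=a$ and the condition on $G$ still holds. Equation (2.6) gives ${\rm Lip}\,\gamma=O(\tau^{-3})$. Then Eq. (3.8) yields $[j]=O(\epsilon^{1/4})$, a contradiction. Hence $\mu\to0$. The zeros therefore stay apart, and $a$ and $b$ tend to $u_-=U(\phi_-)$ and $u_+=U(\phi_+)$.

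*Each interface has a long tail.* Take $h=h_1-h_2$, where

$$h_1=\frac{U^{-1}(u)-U^{-1}(a)}{U^{-1}(b)-U^{-1}(a)},\qquad h_2=\min\left\{1,\ \frac{1}{\Lambda-\ln\Lambda}\ln\frac{b-a}{b-u}\right\}.$$

This function vanishes at $a$ and $b$, and has $|h|\le1$ and ${\rm Lip}\,h\le C/(\epsilon\Lambda^2)$. We can choose $\gamma$ with $\tau=0$ and ${\rm Lip}\,\gamma\le C$. The improved form of Eq. (3.8) gives $[h_1'j]\le[h_2'j]+C/\Lambda^2$. Since $[h_1'j]=(2+o(1))/\ell$,

$$(2+o(1))\,\Lambda/\ell\le\langle|\nabla\ln(b-u)|\rangle. \tag{3.9}$$

Averaging $\nabla^2\ln(b-u)$ over the box gives

$$\langle|\nabla\ln(b-u)|^2\rangle=\left\langle\frac{V'(u)}{u-b}\right\rangle\le C. \tag{3.10}$$

Hence $\ell\to\infty$ and $\langle|\nabla u|^2\rangle\to0$. Also $\langle V'^2\rangle=-\langle V''|\nabla u|^2\rangle\to0$, so the values of $u$ concentrate at $a$, $c$ and $b$.

Let $h_0$ be a fixed bump function around the limit of $c$, supported where $V''\le-1/C$. Inserting $v=h_0(u)$ in Eq. (3.5) gives $[h_0^2]\to0$. Only $a$ and $b$ remain, and the mean concentration fixes their limiting volume fractions at $\theta_-$ and $\theta_+$. The average in Eq. (3.10) therefore tends to $\theta_+/\xi_+^2$.

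In Eq. (3.9), the region $u\le c$ contributes at most $C\langle|\nabla u|\rangle=o(1)$. The region $u>c$ has volume fraction $\theta_++o(1)$, so by the Schwarz inequality it contributes at most $\theta_+/\xi_++o(1)$. Thus $\liminf\ell/\Lambda\ge2\xi_+/\theta_+$. Exchanging the two phases completes the proof of Eq. (3.6).

*Counting the perturbations.* Set $\epsilon=R^{-1+\delta/4}$ and $K=\lceil\Lambda^2\rceil$. Equation (3.4) implies $\ell\le(2-\delta/2)\xi\Lambda$. Tile the box with equal cubic blocks of side between $K^2/\epsilon$ and $2K^2/\epsilon\le R$, and divide each block into $K^d$ equal cubic cells.

Call a cell *bad* if it supports some $v$ with $Q(v)<-\epsilon^2\int v^2$, and call a block *active* if it contains at least two bad cells. In an active block, a combination of two such functions is conserving and obeys the same inequality.

Suppose that, along a sequence $R\to\infty$, at most a fraction $1/K$ of the blocks were active. The bad cells would fill a fraction at most $1/K+1/K^d$ of the box. Let $\eta$ be the smaller of 1 and $\epsilon$ times the distance to the union of the bad cells and all cell faces. This satisfies Eq. (3.5), and Eq. (3.6) gives a contradiction. For large $R$, the number of active blocks therefore exceeds $K^{-1}(L\epsilon/2K^2)^d\ge(L/R)^d$. This proves Result 1.

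We next consider the droplet morphology that KM expected to freeze. We call a stationary state a *cluster state of radius $D$*, with $D\ge2$, if every connected component of $\{\phi>\phi_s^-\}$ in the periodically extended pattern lies in a ball of radius $D$. The components may have any shape and spacing. Droplets of the other phase are treated by exchanging the species.

**Result 2.** *Let $\phi_s^-<\phi_0<\phi_s^+$. There is a constant $C$ such that, if $L\ge R=CD\ln D$, every cluster state of radius $D$ is unstable. It has at least $(L/R)^d/C$ modes growing at rates of at least $1/(CD^2R^2)$. In a large box, a stable cluster state must therefore have $D\ge L/(C\ln L)$.*

Put $s=U(\phi_s^-)$ and $\Omega=\{u>s\}$. Let $\Omega_i$ be a component, contained in a ball of radius $D$ about $x_i$. The tensor $\mathsf T=|\nabla u|^2I-\nabla u\otimes\nabla u$ satisfies $\mathsf T\nabla u=0$ and $\nabla\cdot\mathsf T=-\nabla P$. Integrate the divergence of $h(u)\mathsf T(x-x_i)$ over $\Omega_i$, with $h$ vanishing near $s$, and let $h$ increase to 1. The result is a diffuse form of Minkowski's formula,

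$$(d-1)\int_{\Omega_i}|\nabla u|^2=\int_{\Omega_i}(x-x_i)\cdot\nabla P.$$

By Eq. (3.3) and the Schwarz inequality,

$$\int_{\Omega_i}S_0\ge\frac{d-1}{D^2}\int_{\Omega_i}|\nabla u|^2. \tag{3.11}$$

To control the gradient outside the droplets, we need two bounds:

$$s-a\le C(c-s),\qquad c-s\ge1/(CD). \tag{3.12}$$

For the first, $f''$ integrates to zero between $U^{-1}(a)$ and $U^{-1}(c)$, and lies above its tangent at $\phi_s^-$. Hence $\phi_s^--U^{-1}(a)\le U^{-1}(c)-\phi_s^-$.

For the second, $V'\le C(c-a)^2$ and $\langle V'\rangle=0$, so $\langle|\nabla u|^2\rangle=-\langle(u-a)V'\rangle\le C(c-a)^2$. On the other hand, the Poincaré inequality on each droplet and $\phi_0>\phi_s^-$ give $\langle|\nabla u|^2\rangle\ge\langle(u-s)_+^2\rangle/(CD^2)\ge1/(CD^2)$. With the first bound, this proves the second.

Now let $h$ be the tent function that equals $u-a$ on $[a,s]$, falls linearly to zero at $(s+c)/2$, and vanishes beyond. Equations (2.5) and (3.12) give $|h'|\le C$ and $h^2\le CD\,hV'$. The density $e=|\nabla u|^2+hV'$ thus obeys $h|\nabla u|\le C\sqrt D\,e$. Multiplying Eq. (2.4) by $h(u)\eta^2$, with $0\le\eta\le1$, and integrating by parts, we find

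$$\int e\,\eta^2\le C\int_\Omega|\nabla u|^2\eta^2+C\sqrt D\int e\,|\nabla\eta|. \tag{3.13}$$

Take a point $x$ in the set $Y=\{\phi\ge(\phi_0+\phi_s^-)/2\}$. Let $B_r$ be the ball of radius $r$ about $x$, and $E(r)=\int_{B_r}e\le Cr^d$. Since $u-s\ge1/C$ on $B_{1/C}$, the Poincaré inequality on the droplet containing $x$ gives $E(2D)\ge1/(CD^2)$.

Fix a large constant $K$. These bounds prevent $E$ from doubling more than $O(\ln D)$ times in succession over steps of length $3KD$. Hence $E(r+3KD)\le2E(r)$ for some $r$ with $2D\le r=O(D\ln D)$.

In Eq. (3.13), let $\eta$ fall linearly from 1 to 0 between the radii $r$ and $r+KD$. For large $K$ the last term is at most $E(r)/2$, so

$$E(r)\le C\int_{\Omega\cap B_{r+KD}}|\nabla u|^2.$$

Every droplet meeting $B_{r+KD}$ lies in $B_{r+2KD}$. Now let $\eta$ fall from 1 to 0 between $r+2KD$ and $r+3KD$, and put $v=\eta|\nabla u|$. Equation (3.1) with $\epsilon\to0$, together with Eq. (3.11), gives for large $K$

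$$Q(v)\le\frac{2E(r)}{K^2D^2}-\frac{E(r)}{CD^2}\le-\frac{1}{4CD^2}\int v^2.$$

Every point of $Y$ is thus the center of such a function, of radius at most $R_1=CD\ln D$.

The volume fraction of $Y$ is at least $\alpha=(\phi_0-\phi_s^-)/2$. Tile the box with cubes of side between $R/2$ and $R$, where $R$ is a large fixed multiple of $R_1$. In at least a fraction $\alpha/2$ of them, $Y$ fills at least a fraction $\alpha/2$ of the volume. Each such cube contains two points of $Y$ farther than $2R_1$ from each other and from the faces. The two corresponding functions have a conserving combination, and Eq. (2.7) gives Result 2.

We now show that the logarithm in Result 1 cannot be removed.

**Result 3.** *(a) Result 1 is false if $2-\delta$ is replaced by $2+\delta$.*

*(b) For each $\delta>0$ and all large $L$, there is a stable lamellar state with*

$$\ell\le\left(\frac{2d}{d-1}+\delta\right)\xi\ln L. \tag{3.14}$$

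*Any solution starting sufficiently close to it in $C^1$ obeys Eq. (3.14) at all times. This holds for every notion of solution that conserves mass, is continuous in $L^2$, and satisfies $F(t)\le F(0)$.*

Minimize the one-dimensional free energy over profiles of period $p$ and mean $\phi_0$, and write a minimizer as $u=g(x)$. We show in the Appendix that the corresponding planar state has $\ell=(1+o(1))p$ as $p\to\infty$. We also show that, for any $\delta'>0$ and large $p$,

$$Q(v)\ge\int|\nabla_\perp v|^2-e^{-(1-\delta')p/\xi}\int v^2, \tag{3.15}$$

where $\nabla_\perp$ is the gradient along the layers.

For layers parallel to a face, any $v$ supported in a cube of side $R$ has $\int|\nabla_\perp v|^2\ge\int v^2/(CR^2)$. If $p=(2+\delta/2)\xi\ln R$ and $\delta'$ is small, no such $v$ has $Q(v)<0$ when $R$ is large. This proves (a).

For (b) we tilt the layers. With $m$ a positive integer, let

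$$n=(1,m,\dots,m^{d-1}),\qquad p=L/|n|,\qquad u(x)=g(n\cdot x/|n|).$$

This field is periodic in the box. We choose $m$ so that $p/(\xi\ln L)\to2d/(d-1)+\delta/2$.

Let $k$ be an integer vector that is not a multiple of $n$. One of the integers $k_{i+1}-mk_i$ is nonzero, and these combinations vanish on $n$. The part of $k$ orthogonal to $n$ therefore has length at least $1/(m+1)$. The corresponding Fourier mode has a wave number along the layers of at least $2\pi/[L(m+1)]\ge L^{-d/(d-1)}$. By Eq. (3.15) with small $\delta'$, $Q$ is positive definite, and hence coercive in $H^1$, on functions whose average along the layers vanishes.

Write a field that is $C^1$-close to this state as $\phi=\bar\phi+\zeta$, where $\bar\phi$ is its average along the layers. The first variation of $F$ at $\bar\phi$ vanishes in the direction $\zeta$. The second variation, as a form on $H^1$, depends continuously on the field in $C^1$. Hence $F(\phi)>F(\bar\phi)$ unless $\zeta=0$.

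Moreover, $\bar\phi$ is a planar profile of period $p$ and mean $\phi_0$, so $F(\bar\phi)\ge F_*$, the minimum over such profiles. Let $\mathcal M$ be the compact set of these minimizers. We have shown that $F>F_*$ in a $C^1$ neighborhood of $\mathcal M$, except on $\mathcal M$ itself.

The Appendix deduces that, for all small $r>0$, the infimum of $F$ at $L^2$ distance $r$ from $\mathcal M$ exceeds $F_*$. A solution that starts within distance $r$, with a free energy below this infimum, cannot escape. Since $\langle|\nabla\phi|\rangle$ is lower semicontinuous in $L^2$, Eq. (3.14) persists if $r$ is small. This proves (b).

Finally, we pass from stationary states to general configurations.

**Result 4.** *(a) Let $\beta>0$. Any configuration of finite free energy can be joined to a stable stationary state by a mass-conserving path, continuous in $L^2$, on which $F$ never exceeds its initial value by more than $\beta$.*

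*(b) Fix an integer $k>d/2+8$. Let the initial field be $\phi_0$ plus a Gaussian field with full support in the zero-mean Sobolev space $H^k$, conditioned on $0<\phi<1$. With probability one, the classical solution of Eq. (2.2) does not converge in $H^k$ to an unstable stationary state.*

Both parts are proved in the Appendix. In a large box, the end point in (a) and, almost surely, any stationary limit in (b) have $\ell>(2-\delta)\xi\ln L$. After a spinodal quench, neither can be a cluster state of radius less than $L/(C\ln L)$.

## IV. Discussion

The exponents have a simple interpretation. The two faces of a layer of thickness $\theta_\pm\ell$ attract with a strength of order $e^{-\theta_\pm\ell/\xi_\pm}$, as in Langer's one-dimensional analysis [17]. An undulation of lateral size $R$ costs a surface energy of order $R^{-2}$. The two balance at $\ell=2\xi\ln R$. Result 1 shows that, at this order, no morphology resists coarsening better than flat lamellae. The tilted layers of Result 3 wind many times around the box, and their longest undulation has a length of order $L^{d/(d-1)}$, up to logarithms.

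The concentration dependence of $\kappa$ enters the proofs of Results 1 and 2 only through the change of variable $U$. It alters $\xi$ and the other constants, but it does not create the barrier proposed by KM. Droplets are in fact much less stable than lamellae of comparable size: their growth rates are at least algebraic in $1/D$, while those of lamellae are exponentially small.

The derivation also indicates why a mesh can change the outcome. Equation (3.1) rests on the fact that $\nabla u$ solves the linearized equation, which expresses continuous translation invariance. A lattice has no such identity, and lattice CH equations can have stable mosaic states [18].

After a spinodal quench, the large value of $\ell$ in a stable state is not due to a small amplitude. Suppose the variance of $\phi$ tended to zero along stable states with $L\to\infty$. Then $\langle V'\rangle=0$ would force $\mu\to f'(\phi_0)$, and $V''(u)$ would tend in measure to a negative constant. The form $Q$ would be negative on the span of $\cos(2\pi x_1/L)$ and $\sin(2\pi x_1/L)$, which contains a conserving perturbation. The variance is therefore at least $1/C$. Since

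$$\tfrac12\langle|\phi(x+r)-\phi(x)|^2\rangle\le|r|/\ell,$$

the pair correlation function has no zero at distances below $\ell/C$. Our lower bound thus applies, up to a constant, to this usual measure of domain size.

Several questions remain open. We have not proved a growth law such as $\ell\sim t^{1/3}$, nor closed the gap between the constants 2 and 3 in Eq. (1.1). Result 4(b) concerns classical solutions, and does not show that they exist for all time. The constants $R_0$ and $C$ depend on the quench, so long transients in strongly segregated blends [1,6] are not excluded.

## V. Conclusion

We have proved the absence of pinning inferred numerically by CG, for all quench depths, all compositions in the coexistence region, and asymmetric as well as symmetric blends. In a sufficiently large sample, every stationary pattern of a given wavelength has an extensive number of growing modes. No free energy barrier separates it from coarser states, and almost no classical solution converges to it. The size of perturbation that guarantees instability is $\exp[(1+o(1))\ell/2\xi]$, and this exponent is sharp.

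The statement that the continuum model never pins needs one qualification. A periodic box does contain permanent traps with very many layers, the finest having a wavelength of order $\xi\ln L$. This length diverges with the sample, and after a spinodal quench no array of small droplets is stable. Within the CH-FHDG model, a droplet pattern like those seen in experiments can be long-lived, but it cannot be a local minimum of the free energy.

## VI. Appendix

*Barriers.* Here $L$ is fixed and $d\ge1$. Let $\mathcal E$ be the set of fields with $0\le\phi\le1$, mean $\phi_0$ and finite $F$, with the $L^2$ norm $\|\cdot\|$. The sublevel sets of $F$ are compact. The functional $F+\chi\|\phi\|^2$ is convex, because $f''\ge-2\chi$ and because $|\nabla\phi|^2/\phi$ and $|\nabla\phi|^2/(1-\phi)$ are jointly convex in $(\phi,\nabla\phi)$.

Let $J\phi$ be the minimizer in $\mathcal E$ of $F(\cdot)+2\chi\|\cdot-\phi\|^2$. By strong convexity it is unique, and $J$ is Lipschitz in $L^2$. The minimum value is a convex function of the prescribed mean, bounded uniformly in $\phi$. The constraint can therefore be replaced by a uniformly bounded Lagrange multiplier.

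Since $f'$ diverges at 0 and 1, truncation shows that $J\phi$ takes values in a fixed compact part of $(0,1)$. The Euler-Lagrange equation then bounds $\nabla^2U(J\phi)$. Thus $J\phi$ is bounded in $C^{1,1/2}$, and $J$ is continuous from $L^2$ to $C^1$. By convexity and elliptic regularity, the fixed points of $J$ are exactly the stationary states, and they include all local minimizers of $F$ in $\mathcal E$.

For Result 3, we pass from $C^1$ to $L^2$ neighborhoods, in the spirit of Ref. [19]. If $\phi$ is $L^2$-close to $\mathcal M$, then $J\phi$ is $C^1$-close to it. Since $F(\phi)\ge F(J\phi)+2\chi\|J\phi-\phi\|^2$, we have $F(\phi)>F_*$ unless $\phi\in\mathcal M$. Compactness of the sublevel sets makes this inequality uniform at any small fixed distance $r>0$.

For Result 4(a), let $F_0$ be the initial free energy. Let $\mathcal C$ be the set of fields reachable from the initial one by polygonal paths in $\{F<F_0+\beta\}$. A minimizing sequence $\phi_i$ in $\mathcal C$, with $F(\phi_i)\le F_0$, has a subsequential limit $\phi_*$ with $F(\phi_*)\le\inf_{\mathcal C}F$. On the segment from $\phi_i$ to $\phi_*$, convexity gives $F\le F_0+\chi\|\phi_i-\phi_*\|^2/4$. Hence $\phi_*\in\mathcal C$. Any nearby field of lower free energy would lie in $\mathcal C$ for the same reason. Thus $\phi_*$ is a local minimizer, and so a stable stationary state.

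*Planar profiles.* A trial profile with two plateaus shows that the minimal free energy per period is at most $C$. For large $p$, the minimizer $g$ is therefore a nonconstant solution of $g''=V'(g)$. It is symmetric about its turning points, where $g''\ne0$.

It has only one oscillation per period, by an argument of the type used in Ref. [9]. Otherwise, take $v=g'$ on one increasing interval, $v=-g'$ on another, and $v=0$ elsewhere. This perturbation is conserving and has $Q(v)=0$. It therefore minimizes the constrained form and must be smooth, which contradicts $g''\ne0$ at the turning points. We may thus take $g$ increasing on $[0,p/2]$.

Fix a small $\tau>0$. By the energy bound and the constraint on the mean, $g$ is within $\tau$ of $u_\pm$ on a subinterval of length $x_\pm=\theta_\pm p/2+o(p)$. Averaging $g''=V'(g)$ over one of these gives $\limsup|\mu|\le C\tau$. As $\tau$ is arbitrary, $\mu\to0$. Since $a<g<b$, the extreme values of $g$ tend to $u_\pm$, and $\ell/p\to1$.

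Let $-\omega$ be the lowest Neumann eigenvalue of $-d^2/dx^2+V''(g)$ on $[0,p/2]$, with eigenfunction $y>0$. Multiplying its equation by $g'$ and integrating gives

$$\omega\int_0^{p/2}g'y\,dx=|g''(0)|\,y(0)+|g''(p/2)|\,y(p/2). \tag{6.1}$$

In particular, $\omega>0$.

Put $k_\pm=(1-\delta'/2)/\xi_\pm$, and choose $\tau$ so that $V''\ge k_\pm^2$ within $2\tau$ of $u_\pm$. As long as $g\le u_-+2\tau$, comparison of the differential equations gives

$$g'(x)\ge g''(0)\,\frac{\sinh k_-x}{k_-},\qquad y(x)\ge y(0)\cosh k_-x.$$

The first bound implies $g''(0)\le Ce^{-k_-x_-}$. The second, on the interval where $g$ rises from $u_-+\tau$ to $u_-+2\tau$, implies $\int g'y\ge\tau\,y(0)\cosh k_-x_-$. Treating the other end in the same way, we obtain for large $p$

$$\omega\le\frac C\tau\sum_\pm e^{-2k_\pm x_\pm}\le e^{-(1-\delta')p/\xi}.$$

The lines normal to the layers are closed and contain a whole number of periods. Applying the eigenvalue bound on each half period of each line gives Eq. (3.15).

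*Random initial data.* We follow the usual argument for the avoidance of saddle points [20]. Equation (2.2) is quasilinear and parabolic on the open set of $H^k$ fields with $0<\phi<1$. We use the following standard facts about such equations [21]. There is a unique maximal solution, continuous in $H^k$ and smooth for $t>0$. The time-$t$ map $T_t$ is $C^1$ on its open domain, and its derivative $T_t'$ is given by the linearized equation.

We first show that $T_t'$ has dense range, by the Dirichlet quotient method [22]. In reversed time, the adjoint linearized equation for a function $z$, defined modulo constants, is

$$\dot z=-\mathcal H\mathcal Kz-M'(\phi)\nabla\mu\cdot\nabla z.$$

Use the inner product $(z,\tilde z)=\int M\nabla z\cdot\nabla\tilde z$ and its norm. The operator $\mathcal A=\mathcal H\mathcal K+C_0$ is symmetric, and for large $C_0$ the form $(\mathcal Az,z)$ is equivalent to $\|\nabla z\|_{H^2}^2$. Thus $\dot z=-\mathcal Az+r$, with $\|r\|^2=O((\mathcal Az,z))$. The quotient $q=(\mathcal Az,z)/\|z\|^2$ satisfies

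$$\dot q=\frac{-2\|(\mathcal A-q)z\|^2+2(r,(\mathcal A-q)z)}{\|z\|^2}+O(q)\le C_1q.$$

The term $O(q)$ comes from the time dependence of the coefficients, and $C_1$ is uniform on $[0,t]$ by our choice of $k$. Hence $q$ stays bounded. Since the derivative of $\ln\|z\|$ is $O(1+q)$, a nonzero $z$ cannot vanish. The adjoint of $T_t'$ is therefore injective, which proves the claim.

At an unstable stationary state, $T_1'=e^{-\mathcal K\mathcal H}$ is compact and has an eigenvalue greater than 1. Split the space into the expanding eigenspaces and their spectral complement, with adapted norms. Let $\Gamma$ be the open cone in which the expanding component is the larger. In a small ball $\mathcal N$ about the state, $T_1$ keeps a difference lying in $\Gamma$ inside $\Gamma$, and multiplies its expanding component by at least a fixed factor greater than 1. Two orbits that stay in $\mathcal N$ forever thus cannot differ by a vector in $\Gamma$.

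By separability, countably many such balls cover all unstable stationary states. The initial data to be excluded therefore lie in countably many sets of the form

$$Z=\{\phi:\ T_i\phi\in\mathcal N\text{ for all integers }i\ge i_0\}.$$

Given $\phi\in Z$, choose $\zeta$ in the Cameron-Martin space of the Gaussian measure with $T_{i_0}'(\phi)\zeta\in\Gamma$. This is possible because that space and the range of $T_{i_0}'(\phi)$ are both dense. By continuity of $T_{i_0}'$, each line parallel to $\zeta$ meets $Z$ at most once in a small ball about $\phi$. The conditional measures on these lines have no atoms, so this part of $Z$ has probability zero. Countably many such balls cover $Z$, and Result 4(b) follows.
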